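\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{conjecture*}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Hypercontractivity of graph products]{The optimal hypercontractive constants for graph products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph product of finite groups, equipped with the syllable length, and let $d$ be the largest order of a vertex group. For all $1<p\le2\le q<\infty$ we prove that the optimal hypercontractive constant of the von Neumann algebra of $G$ is
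\[
r_{p,q}(G)=\sigma_{p,q}(1/d),
\]
the constant of a single Bernoulli random variable of bias $1/d$. In this range, $\Z_3*\Z_3$ and the modular group $\mathrm{PSL}_2(\Z)$ therefore have the same constant as $\Z_3$. When $q$ and the conjugate of $p$ are even integers, we prove that hypercontractivity passes to graph products of \emph{arbitrary} discrete groups with arbitrary length functions.

The proof splits off one vertex group at a time as a semidirect factor. Each step uses a sharp two-point bound for norms in group-graded von Neumann algebras, which for the group $\Z_2$ is the noncommutative Hanner inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
For a discrete group $G$, let $\lambda$ be the left regular representation and $\tau$ the canonical trace on its von Neumann algebra. Write $\C[G]$ for the finite sums $x=\sum_g\hat x(g)\lambda(g)$, and put $\|x\|_p=\tau(|x|^p)^{1/p}$ and $p^*=p/(p-1)$. A function $w$ on $G$ defines the multiplier $T_w\lambda(g)=w(g)\lambda(g)$. We call $T_w$ a \emph{$(p,q)$-contraction} if $\|T_wx\|_q\le\|x\|_p$ for all $x\in\C[G]$. Given a length $|\cdot|$ on $G$, the \emph{optimal hypercontractive constant} $r_{p,q}(G)$ is the largest $r_0\in[0,1]$ such that $w(g)=r^{|g|}$ gives a $(p,q)$-contraction for every $r\le r_0$.

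For the word length, the Gaussian value $r_{p,q}(G)=\sqrt{(p-1)/(q-1)}$ has been established for the following groups, among others:
\begin{itemize}
\item $\Z_2$ by Bonami \cite{Bon}, $\Z$ by Weissler \cite{Wei}, and $\Z_n$ for all $n\ge4$ by Yao \cite{Yao1};
\item free products of copies of $\Z_2$, by Junge, Palazuelos, Parcet, Perrin and Ricard \cite{JPPPR};
\item free groups, and free products of copies of $\Z$ and $\Z_2$, by Xie and Zhang \cite{XZ}, after partial results in \cite{JPPP,RX}.
\end{itemize}
A triangle in the Cayley graph changes the answer. This obstruction was singled out in \cite{JPPP}, and the closing remark of \cite{XZ} explains that it defeats the third-moment method used there. The first case, $G=\Z_3$, was solved by Cao, Fan, Han, Qiu and Wang \cite{CFHQW}, following the case $p=2$ in \cite{Ole,Wol}. Direct powers of $\Z_3$ then follow from Minkowski's inequality. That argument is unavailable for free products, and we know of no exact result in the literature for $\Z_3*\Z_3$ or for $\mathrm{PSL}_2(\Z)=\Z_2*\Z_3$.

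We treat free and direct products together. Let $\Gamma$ be a simple graph, finite or infinite, with a nontrivial group $G_v$ at each vertex. The \emph{graph product} $G$ is the free product of the $G_v$ modulo the relations that $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. The \emph{syllable length} $|g|$ is the least $k$ such that $g=g_1\cdots g_k$ with each $g_i$ in some vertex group $G_{v_i}$. An expression of this minimal length is called \emph{reduced}. For vertex groups $\Z_2$ and $\Z_3$, the syllable length is the usual word length.

For an integer $d\ge2$, let $\xi=\xi_d$ be the random variable with
\[
\mathbb P(\xi=d-1)=1/d,\qquad \mathbb P(\xi=-1)=1-1/d .
\]
Thus $\E\xi=0$ and $\E\xi^2=d-1$. The biased Bernoulli constant $\sigma_{p,q}(1/d)$ is the largest $r\in[0,1]$ such that
\begin{equation}\label{bern}
\|1+r\rho\xi\|_q\le\|1+\rho\xi\|_p\qquad\text{for all }\rho\in\mathbb R .
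\end{equation}
The left side is nondecreasing in $r\ge0$, so \eqref{bern} also holds for all smaller $r\geq0$. These constants are described in \cite[Theorem 1.6]{CFHQW}.

\begin{theorem}\label{main}
Let $1<p\le2\le q<\infty$ with $p<q$, and let $G$ be a graph product of finite groups. Choose $r_v\in[0,1]$ for each vertex, and put $w(g)=r_{v_1}\cdots r_{v_k}$ for a reduced expression $g=g_1\cdots g_k$. The following are equivalent:
\begin{enumerate}
\item $r_v\le\sigma_{p,q}(1/|G_v|)$ for every $v$;
\item $T_w$ is a $(p,q)$-contraction;
\item $\sum_g w(g)\,|\hat x(g)|\,|\hat y(g)|\le\|x\|_p\|y\|_{q^*}$ for all $x,y\in\C[G]$.
\end{enumerate}
Moreover, if $d=\sup_v|G_v|<\infty$, then
\[
r_{p,q}(G)=\sigma_{p,q}(1/d).
\]
\end{theorem}

The constant does not depend on the graph or on the number of factors. By (3), every multiplier dominated in modulus by $w$ is a $(p,q)$-contraction as well.

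\begin{corollary}\label{cor3}
Let $G$ be a graph product of copies of $\Z_2$ and $\Z_3$ with at least one $\Z_3$, for instance $\mathrm{PSL}_2(\Z)$. For $p,q$ as in Theorem~\ref{main},
\[
r_{p,q}(G)=r_{p,q}(\Z_3)=\frac{(1+2a)(1-b)}{(1+2b)(1-a)},
\]
where $(a,b)$ is the unique solution in $(0,1)^2$ of the system of \cite{CFHQW}:
\[
\left\{
\begin{aligned}
&\frac1{1+2a}\Big(\frac{1+2a^p}3\Big)^{1/p}=\frac1{1+2b}\Big(\frac{1+2b^q}3\Big)^{1/q},\\
&\frac{(1-a)(1-a^{p-1})}{1+2a^p}=\frac{(1-b)(1-b^{q-1})}{1+2b^q}.
\end{aligned}\right.
\]
\end{corollary}

\begin{corollary}\label{corexp}
Let $G$ be a graph product of finite groups with $3\le d=\sup_v|G_v|<\infty$, and put $\kappa=\log(d-1)$. For $q>2$,
\[
r_{2,q}(G)^2=r_{q^*,2}(G)^2=\frac{\sinh(\kappa/q)}{\sinh(\kappa/q^*)} .
\]
Furthermore, all $x\in\C[G]$ with $\|x\|_2=1$ satisfy the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\tau\big(|x|^2\log|x|^2\big)\le\frac{d\log(d-1)}{d-2}\sum_g|g|\,|\hat x(g)|^2,
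\end{equation}
and the constant is optimal.
\end{corollary}

For a single vertex, \eqref{lsi} has the constant found by Diaconis and Saloff-Coste \cite{DS} for the complete graph. Fang \cite{Fang} recently showed that the analogous constant of the quantum depolarizing semigroup is stable under tensor powers.

\begin{remark*}
When $d\ge3$, the formula $r_{p,q}(G)=\sigma_{p,q}(1/d)$ remains true if we add vertex groups $\Z$ with their word length; see Appendix~\ref{appZ}. This covers $\Z_3*\Z$, for example.
\end{remark*}

The analytic core of the proof is the next inequality. Gradings are defined in \S\ref{graded}. The main example is the decomposition of $x\in\C[G]$ along the fibres of a homomorphism $G\to H$.

\begin{theorem}\label{twopoint}
Let $q\ge2$, and let $x=\sum_{h\in H}x_h$ be a graded element of a tracial von Neumann algebra, where $|H|\le d$. Put $m=\|x_e\|_q$. If $0\le t\le m$ and $\sum_{h\ne e}\|x_h\|_q^2\le(d-1)t^2$, then
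\[
\|x\|_q^q\le\frac1d\big(m+(d-1)t\big)^q+\frac{d-1}d\,(m-t)^q=\|m+t\xi_d\|_q^q .
\]
\end{theorem}

When $|H|=d$, equality holds for $x=m+t\sum_{h\ne e}\lambda(h)$. The extremal law is the two-point law familiar from the Bennett--Hoeffding inequality \cite{Hoe}.

\begin{remark*}
Take $H=\Z_2$, $x_e=(A,A)$ and $x_1=(B,-B)$ in a direct sum of two copies of an algebra, with $\|B\|_q\le\|A\|_q$. Theorem~\ref{twopoint} becomes Hanner's inequality
\[
\|A+B\|_q^q+\|A-B\|_q^q\le(\|A\|_q+\|B\|_q)^q+(\|A\|_q-\|B\|_q)^q .
\]
For matrices this was proved by Ball, Carlen and Lieb \cite{BCL} when $q\ge4$, and by Hein\"avaara \cite{Hei} for all $q\ge2$. Kumar and Meka \cite{KM} gave an elementary proof for $q\ge3$. Our argument does not use these results.
\end{remark*}

The proof of Theorem~\ref{main} discards the phases of the Fourier coefficients, and it needs both $p\le2$ and $q^*\le2$. We do not determine the constant when $p$ and $q$ lie strictly on the same side of $2$.

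\begin{conjecture*}
The formula $r_{p,q}(G)=\sigma_{p,q}(1/d)$ holds for all $1<p<q<\infty$.
\end{conjecture*}

\subsection{Arbitrary vertex groups}
A \emph{weight} on a group $H$ is a function $w:H\to[0,1]$ with $w(e)=1$ and $w(gh)\ge w(g)w(h)$. For example, $r^{\ell}$ is a weight for every length function $\ell$ and $r\in[0,1]$. Weights $w_v$ on the vertex groups define the \emph{product weight} on the graph product: $w(g)=\prod_iw_{v_i}(g_i)$ for a reduced expression $g=g_1\cdots g_k$. Our second main result requires neither finiteness of the groups nor positive definiteness of the weights.

\begin{theorem}\label{even}
Suppose that $p^*$ and $q$ are even integers. Let $G$ be a graph product of discrete groups $G_v$ with weights $w_v$, and let $w$ be the product weight. Then $T_w$ is a $(p,q)$-contraction if and only if every $T_{w_v}$ is.
\end{theorem}

At these exponents, every graph product of cyclic groups therefore satisfies $r_{p,q}(G)=\inf_vr_{p,q}(G_v)$ for the word length. The right side is known from \cite{Bon,Wei,CFHQW,Yao1}. For free groups, the case $p=2$ with $q$ even is the problem attacked by combinatorial methods in \cite{JPPP}.

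\subsection{Outline of the proof of Theorem~\ref{main}}
The proof is organized around the following strengthening of hypercontractivity.

\begin{definition*}
A weight $w$ on $H$ is \emph{$(p,q)$-stable} if, for every surjective homomorphism $\pi:G\to H$ of discrete groups and all $x,y\in\C[G]$,
\begin{equation}\label{stable}
\sum_{h\in H}w(h)\,\|x_h\|_p\,\|y_h\|_{q^*}\le\|x\|_p\|y\|_{q^*},
\end{equation}
where $x_h=\sum_{\pi(g)=h}\hat x(g)\lambda(g)$, and similarly for $y_h$.
\end{definition*}

\subsubsection{Reduction to one vertex group}
The kernel of the retraction of a graph product onto $G_v$ is again a graph product. Passing to the kernel erases the syllables from $G_v$. Stability of $w_v$ pays for the erased syllables, so an induction on the number of syllables proves (3).

\subsubsection{The two-point bound}
We expand $\|x\|_q^q$ about the multiple of $x_e$ whose norm is the lower value $m-t$ of the extremal law. In the second derivative we replace the base point by a majorant in the neutral component. The Hessian then splits over the homogeneous components, and the resulting bound is exactly the second derivative of the scalar extremal.

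\subsubsection{Duality}
The dual of Theorem~\ref{twopoint} replaces $x$ and $y$ in \eqref{stable} by two-valued random variables, to which \eqref{bern} applies.

\medskip
Several ingredients have precedents. The study of the Hessian of the norm follows \cite{BCL}. Iterating a norm inequality one coordinate at a time is the method of \cite{CL,BRW}. Yao \cite{Yao2} used gradings to prove logarithmic Sobolev inequalities for crossed products by $\Z$ and by $\Z_n$, $n\ne3$. The structure of the kernel is known in group theory; see \cite[Theorem 5.2]{AM}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{prelim} collects the tools. Section~\ref{reduction} carries out the reduction, and Section~\ref{taylor} proves Theorem~\ref{twopoint}. Theorems~\ref{main} and~\ref{even} are proved in Sections~\ref{proofmain} and~\ref{proofeven}. The appendices treat the corollaries and infinite cyclic factors.

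\section{Preliminaries}\label{prelim}

\subsection{Reduced expressions}
We use Green's normal form theorem \cite{Gre}. Any word in the vertex groups can be brought to reduced form by three moves: swapping consecutive letters from adjacent vertices, merging consecutive letters from the same vertex, and deleting identity letters. Two reduced expressions of an element differ only by swaps. Hence the product weight is well defined. No move decreases the product of the weights of the letters, so
\begin{equation}\label{word}
g=h_1\cdots h_k,\ \ h_i\in G_{v_i}\quad\Longrightarrow\quad |g|\le k\ \text{ and }\ w(g)\ge\prod_{i=1}^kw_{v_i}(h_i).
\end{equation}
We also use that the norms of $x\in\C[N]$ do not change when $N$ is viewed as a subgroup of a larger group.

\subsection{Graded algebras}\label{graded}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A \emph{grading} by a group $H$ is a family of weak$^*$ closed subspaces $(\M_h)_{h\in H}$ such that
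\[
1\in\M_e,\qquad\M_h\M_k\subset\M_{hk},\qquad\M_h^*=\M_{h^{-1}},\qquad\tau(\M_h)=0\ \ (h\ne e).
\]
Then $\M_e$ is a von Neumann subalgebra, and the $\M_h$ are orthogonal for $\langle x,y\rangle=\tau(x^*y)$. A \emph{graded element} is a finite sum $x=\sum_hx_h$ with $x_h\in\M_h$. We write
\[
[x]_s=\sum_h\|x_h\|_s .
\]
Clearly $[x^*]_s=[x]_s$. H\"older's inequality gives $[xy]_s\le[x]_{s_1}[y]_{s_2}$ when $1/s=1/s_1+1/s_2\le1$. A homomorphism $\pi:G\to H$ grades the von Neumann algebra of $G$, with $\M_h$ the weak$^*$ closed span of $\lambda(\pi^{-1}(h))$.

\begin{lemma}\label{norming}
Let $x$ be graded, $1<p<\infty$, and let $(c_h)$ be a finitely supported nonnegative family. There is a graded element $y$ such that $\|y_h\|_{p^*}=c_h$ when $x_h\ne0$, $y_h=0$ otherwise, and $\tau(y^*x)=\sum_hc_h\|x_h\|_p$.
\end{lemma}

\begin{proof}
Let $x_h=v|x_h|$ be the polar decomposition. The element $v|x_h|^{p-1}$ norms $x_h$ in $L_p$. It is the operator norm limit of $x_h(|x_h|+\varepsilon)^{p-2}$ as $\varepsilon\downarrow0$, so it lies in $\M_h$. Normalize these elements, add them, and use orthogonality.
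\end{proof}

\begin{lemma}\label{majorant}
Let $a$ be graded and $s\ge2$. There is a positive $D\in\M_e$ with $a^*a\le D^2$ and $\|D\|_s\le[a]_s$.
\end{lemma}

\begin{proof}
Put $D^2=[a]_s\sum_{a_h\ne0}a_h^*a_h/\|a_h\|_s$. The Cauchy--Schwarz inequality gives $a^*a\le D^2$. The triangle inequality in $L_{s/2}$ gives $\|D^2\|_{s/2}\le[a]_s^2$.
\end{proof}

\subsection{The second derivative of the norm}
Fix $q\ge2$ and put $\beta=q-2$. Let $L_A$ and $R_B$ denote left and right multiplication on $L_2(\M)$. For $A,B\ge0$ in $\M$, define
\[
Q(A,B;z)=\int_0^1\big\langle z,\,(uL_A+(1-u)R_B)^\beta z\big\rangle\,du .
\]

\begin{lemma}\label{deriv}
For $a,z\in\M$, the function $f(\theta)=\|a+\theta z\|_q^q$ is $C^2$ on $\mathbb R$, and
\[
f'(0)=q\operatorname{Re}\tau(|a|^\beta a^*z),\qquad f''(0)\le q(q-1)\,Q(|a^*|,|a|;z).
\]
\end{lemma}

\begin{proof}
Let $X,Z$ be self-adjoint and $\varphi\in C^2(\mathbb R)$. Then $\theta\mapsto\tau\varphi(X+\theta Z)$ is $C^2$, and its first two derivatives at $0$ are
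\[
\tau(\varphi'(X)Z)\qquad\text{and}\qquad\int_0^1\big\langle Z,\varphi''(uL_X+(1-u)R_X)Z\big\rangle\,du .
\]
For polynomials this follows by expansion. The general case follows by $C^2$ approximation on compact intervals.

Apply this in $M_2(\M)$, with the normalized trace, to
\[
\varphi(s)=|s|^q,\qquad X=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad Z=\begin{pmatrix}0&z\\z^*&0\end{pmatrix}.
\]
We obtain the formula for $f'(0)$. Since $L_X$ and $R_X$ commute,
\[
|uL_X+(1-u)R_X|^\beta\le(uL_{|X|}+(1-u)R_{|X|})^\beta .
\]
Here $|X|=\operatorname{diag}(|a^*|,|a|)$. The entries $z$ and $z^*$ of $Z$ contribute $\frac12Q(|a^*|,|a|;z)$ and $\frac12Q(|a|,|a^*|;z^*)$. These are equal, as one sees by taking adjoints and replacing $u$ by $1-u$.
\end{proof}

We shall use two standard facts about $0\le\gamma\le1$ and positive operators on a Hilbert space. First, $S\le T$ implies $S^\gamma\le T^\gamma$ (the L\"owner--Heinz inequality). Second, $J^*T^\gamma J\le(J^*TJ)^\gamma$ for every isometry $J$ (the operator Jensen inequality \cite{HP}).

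\section{Reduction: from a graph product to one vertex group}\label{reduction}

\subsection{Splitting off a vertex}

\begin{lemma}\label{split}
Let $G$ be a graph product with product weight $w$, and fix a vertex $v$. Then $G=G'\rtimes G_v$, where $G'$ is a graph product of copies of the weighted groups $(G_u,w_u)$, $u\ne v$. Denote its product weight and syllable length by $w'$ and $|\cdot|'$. If $g=nh$ with $n\in G'$ and $h\in G_v$, then
\[
w(g)\le w'(n)\,w_v(h),\qquad |n|'\le|g|-k_v(g),
\]
where $k_v(g)$ is the number of letters from $G_v$ in a reduced expression of $g$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of neighbours of $v$, and let $U$ be the set of the remaining vertices other than $v$. Define a graph $\Gamma'$ on $\Lambda\sqcup(U\times G_v)$ as follows. Two vertices are adjacent if the underlying vertices of $\Gamma$ are adjacent and, in case both belong to $U\times G_v$, their second coordinates agree. Place a copy of $G_u$ at every vertex lying over $u$, and let $G'$ be the graph product. The group $G_v$ acts on $\Gamma'$ by fixing $\Lambda$ and setting $k\cdot(u,h)=(u,kh)$. Hence it acts on $G'$.

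Define $G'\rtimes G_v\to G$ to be the identity on $G_v$ and on $G_u$ for $u\in\Lambda$, and to send the copy of $g\in G_u$ at $(u,h)$ to $hgh^{-1}$. Define a map in the other direction in the same way on $G_v$ and over $\Lambda$, sending $G_u$ for $u\in U$ to its copy at $(u,e)$. Both maps respect the defining relations, because $G_v$ commutes with the groups over $\Lambda$. They are mutually inverse on generators, so they are isomorphisms.

Now take a reduced expression of $g$ and move its letters from $G_v$ to the right. Their product is $h$. Each of the other $|g|-k_v(g)$ letters is conjugated by an element of $G_v$, and so becomes an element of the same weight in a vertex group of $G'$. Their product is $n$. Both inequalities now follow from \eqref{word} in $G'$ and from $w_v(h_1h_2)\ge w_v(h_1)w_v(h_2)$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{induction}
Let $G$ be a graph product of groups with $(p,q)$-stable weights, and let $w$ be the product weight. Then
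\begin{equation}\label{uncond}
\sum_gw(g)\,|\hat x(g)|\,|\hat y(g)|\le\|x\|_p\|y\|_{q^*}\qquad(x,y\in\C[G]).
\end{equation}
In particular, $T_w$ is a $(p,q)$-contraction.
\end{proposition}

\begin{proof}
Let $S$ be the union of the supports of $\hat x$ and $\hat y$. We argue by induction on $\sum_{g\in S}|g|$, simultaneously for all graph products of groups with stable weights. If the sum is zero, then $x$ and $y$ are scalars and \eqref{uncond} is trivial.

Otherwise choose $v$ with $k_v(g)\ge1$ for some $g\in S$, and write $G=G'\rtimes G_v$ as in Lemma~\ref{split}. Decompose $x$ and $y$ along the quotient map $G\to G_v$. For $h\in G_v$, the elements $x_h\lambda(h)^{-1}$ and $y_h\lambda(h)^{-1}$ belong to $\C[G']$ and are supported in $S_h=\{n\in G':nh\in S\}$. By the lemma,
\[
\sum_{n\in S_h}|n|'\le\sum_{g\in S}\big(|g|-k_v(g)\big)<\sum_{g\in S}|g| ,
\]
so the induction hypothesis applies to this pair. Using Lemma~\ref{split}, then the induction hypothesis, and then the stability of $w_v$, we obtain
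\begin{align*}
\sum_gw(g)|\hat x(g)||\hat y(g)|
&\le\sum_{h\in G_v}w_v(h)\sum_{n\in G'}w'(n)\,|\hat x(nh)|\,|\hat y(nh)|\\
&\le\sum_{h\in G_v}w_v(h)\,\|x_h\|_p\|y_h\|_{q^*}\le\|x\|_p\|y\|_{q^*}.
\end{align*}
Finally, the left side of \eqref{uncond} dominates $|\tau(y^*T_wx)|$, and $\C[G]$ is dense in $L_{q^*}$. This gives the last assertion.
\end{proof}

\section{Establishing the two-point bound via Taylor's formula}\label{taylor}

Theorem~\ref{twopoint} rests on the following estimate. Its right side involves an $\ell_1$ sum for the base point and an $\ell_2$ sum for the direction.

\begin{proposition}\label{hessian}
For $q\ge2$ and graded elements $a,z$,
\[
\frac{d^2}{d\theta^2}\Big|_{\theta=0}\|a+\theta z\|_q^q\le q(q-1)\,[a]_q^{\,q-2}\sum_h\|z_h\|_q^2 .
\]
\end{proposition}

Put $P=[a]_q$ and $\beta=q-2$. By Lemma~\ref{deriv}, it suffices to prove
\begin{equation}\label{Qbound}
Q(|a^*|,|a|;z)\le P^\beta\sum_h\|z_h\|_q^2 .
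\end{equation}
Lemma~\ref{majorant} provides positive $A,B\in\M_e$ with
\begin{equation}\label{AB}
aa^*\le A^2,\qquad a^*a\le B^2,\qquad\|A\|_q,\|B\|_q\le P .
\end{equation}

\subsection{Proof of \eqref{Qbound} for $2\le q\le3$}
Here $0\le\beta\le1$. By the L\"owner--Heinz inequality, $|a^*|\le A$ and $|a|\le B$. Hence
\[
uL_{|a^*|}+(1-u)R_{|a|}\le T_u:=uL_A+(1-u)R_B .
\]
A second application, now on $L_2(\M)$, gives $Q(|a^*|,|a|;z)\le Q(A,B;z)$. Since $A,B\in\M_e$, the operator $T_u$ preserves the mutually orthogonal closures of the spaces $\M_h$. So does $T_u^\beta$, and therefore
\[
Q(A,B;z)=\sum_hQ(A,B;z_h).
\]

It remains to show that $\langle\zeta,T_u^\beta\zeta\rangle\le P^\beta\|\zeta\|_q^2$ for every $\zeta\in\M$. As $\M$ is finite, we can write $\zeta=v|\zeta|$ with $v\in\M$ unitary. Let $\mathcal A$ be the unital abelian von Neumann algebra generated by $|\zeta|$, and let $E$ be the trace-preserving conditional expectation onto it. The map $J:L_2(\mathcal A)\to L_2(\M)$, $Jg=vg$, is an isometry. For $g,g'\in\mathcal A$,
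\[
\langle Jg,T_uJg'\rangle=\tau(Cg^*g'),\qquad C=u\,v^*Av+(1-u)B .
\]
Thus $J^*T_uJ$ is multiplication by $E(C)$, and $\|E(C)\|_q\le\|C\|_q\le P$. The operator Jensen inequality and H\"older's inequality, with $\beta/q+2/q=1$, give
\[
\langle\zeta,T_u^\beta\zeta\rangle\le\tau\big(E(C)^\beta|\zeta|^2\big)\le P^\beta\|\zeta\|_q^2 .
\]

\subsection{Proof of \eqref{Qbound} for $q>3$}
Now $s\mapsto s^\beta$ is convex, and left and right multiplications commute. Hence
\begin{equation}\label{convex}
Q(|a^*|,|a|;z)\le\tfrac12\tau(|a^*|^\beta zz^*)+\tfrac12\tau(|a|^\beta z^*z).
\end{equation}
We claim that some positive $C\in\M_e$ satisfies
\begin{equation}\label{claim}
|a|^\beta\le C,\qquad\|C\|_{q/\beta}\le P^\beta .
\end{equation}

Write $\beta=2j+\gamma$ with $j\ge0$ an integer and $0\le\gamma<2$. Let $c=\cdots a\,a^*a$ be the alternating product of $j$ factors ending in $a$, with $c=1$ if $j=0$. Then $|a|^\beta=c^*|a|^\gamma c$ if $j$ is even, and $|a|^\beta=c^*|a^*|^\gamma c$ if $j$ is odd. Put $D=B$ in the first case and $D=A$ in the second. The L\"owner--Heinz inequality with exponent $\gamma/2$, applied to \eqref{AB}, gives
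\[
|a|^\beta\le c^*D^\gamma c=k^*k,\qquad k=D^{\gamma/2}c .
\]
The element $k$ is graded, and H\"older's inequality gives $[k]_{2q/\beta}\le P^{\gamma/2+j}=P^{\beta/2}$. Since $2q/\beta\ge2$, Lemma~\ref{majorant} applies to $k$ and proves \eqref{claim}.

We have $\tau(Cz_h^*z_{h'})=0$ for $h\ne h'$. Therefore
\[
\tau(|a|^\beta z^*z)\le\tau(Cz^*z)=\sum_h\tau(Cz_h^*z_h)\le P^\beta\sum_h\|z_h\|_q^2 .
\]
The same argument for $a^*$ and $z^*$ bounds the other term in \eqref{convex}. This proves \eqref{Qbound}, and with it Proposition~\ref{hessian}.\qed

\subsection{Proof of Theorem~\ref{twopoint}}
If $m=0$, then $x=0$. Assume $m>0$, and put
\[
b=m-t,\qquad y=\frac bm\,x_e,\qquad z=x-y,\qquad f(\theta)=\|y+\theta z\|_q^q .
\]
Then $z_e=(t/m)x_e$, and $z_h=x_h$ for $h\ne e$. Since $y\in\M_e$, Lemma~\ref{deriv} gives
\[
f(0)=b^q,\qquad f'(0)=q\operatorname{Re}\tau(|y|^{q-2}y^*z_e)=q\,b^{q-1}t .
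\]
The Cauchy--Schwarz inequality gives $\sum_{h\ne e}\|x_h\|_q\le(d-1)t$. So, for $\theta\ge0$,
\[
[y+\theta z]_q\le b+\theta dt,\qquad\sum_h\|z_h\|_q^2\le dt^2 .
\]
By Proposition~\ref{hessian},
\[
f''(\theta)\le q(q-1)\,dt^2\,(b+\theta dt)^{q-2}=\phi''(\theta),\qquad
\phi(\theta):=\frac1d(b+\theta dt)^q+\frac{d-1}d\,b^q .
\]
The functions $f$ and $\phi$ have the same value and the same derivative at $0$. Hence $f(1)\le\phi(1)$, which is the assertion.\qed

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{The dual form of the two-point bound}
For a graded element $x$ and $1<p\le2$, define $m,t\ge0$ by
\begin{equation}\label{mt}
m=\|x_e\|_p,\qquad(d-1)t^2=\sum_{h\ne e}\|x_h\|_p^2 .
\end{equation}
If $t\le m$, put $(\mu,\nu)=(m,t)$. If $t>m$, put
\[
\mu=\nu=\Big(\frac{m^2+(d-1)t^2}d\Big)^{1/2}.
\]

\begin{lemma}\label{dual}
If $|H|\le d$, then $\|\mu+\nu\xi_d\|_p\le\|x\|_p$.
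\end{lemma}

\begin{proof}
We may assume $x\ne0$. Suppose first that $t\le m$. The function $(m+t\xi)^{p-1}$ is nonnegative and nondecreasing in $\xi$. It therefore equals $m'+t'\xi$ with $0\le t'\le m'$. Apply Lemma~\ref{norming} with $c_e=m'$ and $c_h=t'\|x_h\|_p/t$ for $h\ne e$, taking $c_h=0$ if $t=0$. By Theorem~\ref{twopoint}, the resulting element $y$ satisfies
\[
\|y\|_{p^*}\le\|m'+t'\xi\|_{p^*}=\|m+t\xi\|_p^{p-1}.
\]
On the other hand, $\tau(y^*x)=mm'+(d-1)tt'=\|m+t\xi\|_p^p$. H\"older's inequality gives the claim.

Suppose now that $t>m$, and put $s=p^*$. Proposition~\ref{hessian} with $a=z=y$ shows that every graded $y$ satisfies
\[
\|y\|_s^s\le[y]_s^{s-2}\sum_h\|y_h\|_s^2\le d^{(s-2)/2}\Big(\sum_h\|y_h\|_s^2\Big)^{s/2}.
\]
Choose $y$ by Lemma~\ref{norming} with $c_h=\|x_h\|_p$. Then $\sum_hc_h^2=d\mu^2$, and
\[
d\mu^2=\tau(y^*x)\le d^{1/p-1/2}\,\sqrt d\,\mu\,\|x\|_p .
\]
Thus $\|\mu+\mu\xi\|_p=d^{1-1/p}\mu\le\|x\|_p$.
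\end{proof}

\subsection{Stability for finite groups}

\begin{proposition}\label{finite}
Let $1<p\le2\le q<\infty$ with $p<q$, let $|H|\le d$, and let $0\le r\le\sigma_{p,q}(1/d)$. The weight equal to $r$ on $H\setminus\{e\}$ is $(p,q)$-stable.
\end{proposition}

\begin{proof}
Define $m,t,\mu,\nu$ from $x$ with exponent $p$, and $\tilde m,\tilde t,\tilde\mu,\tilde\nu$ from $y$ with exponent $q^*$. By the Cauchy--Schwarz inequality, the left side of \eqref{stable} is at most
\begin{equation}\label{two}
(1-r)\,m\tilde m+r\big(m\tilde m+(d-1)t\tilde t\,\big).
\end{equation}

Consider the planar vector $(m,\sqrt{d-1}\,t)$. Passing to $(\mu,\sqrt{d-1}\,\nu)$ preserves its length and replaces its polar angle $\alpha\in[0,\pi/2]$ by $\min(\alpha,\arctan\sqrt{d-1})$. This operation does not decrease first coordinates. When applied to two vectors, it does not increase the angle between them. Both terms of \eqref{two} can therefore only increase, and \eqref{two} is at most
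\[
\mu\tilde\mu+r(d-1)\nu\tilde\nu=\E\big[(\mu+r\nu\xi)(\tilde\mu+\tilde\nu\xi)\big].
\]
By H\"older's inequality, \eqref{bern} and Lemma~\ref{dual}, this is bounded by
\[
\|\mu+r\nu\xi\|_q\,\|\tilde\mu+\tilde\nu\xi\|_{q^*}\le\|\mu+\nu\xi\|_p\,\|\tilde\mu+\tilde\nu\xi\|_{q^*}\le\|x\|_p\|y\|_{q^*}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
Propositions~\ref{finite} and~\ref{induction} give (1)$\Rightarrow$(3), and duality gives (3)$\Rightarrow$(2).

Assume (2), and fix $v$. The element $e_v=|G_v|^{-1}\sum_{h\in G_v}\lambda(h)$ is a projection of trace $1/|G_v|$. So
\[
\xi_v=|G_v|\,e_v-1=\sum_{h\in G_v\setminus\{e\}}\lambda(h)
\]
has the law of $\xi_{|G_v|}$. Since $T_w(1+\rho\xi_v)=1+r_v\rho\xi_v$, inequality \eqref{bern} holds with $r=r_v$ and $d=|G_v|$. This proves (1).

Finally, let $d=\sup_v|G_v|<\infty$. If $r\le\sigma_{p,q}(1/d)$, then Proposition~\ref{finite} applies to every vertex group with this same $d$. By Proposition~\ref{induction}, $r^{|g|}$ gives a $(p,q)$-contraction. The converse follows from (2)$\Rightarrow$(1) at a vertex group of order $d$.\qed

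\section{Even exponents: proof of Theorem~\ref{even}}\label{proofeven}

Necessity follows by restricting $T_w$ to $\C[G_v]$. For sufficiency, Proposition~\ref{induction} reduces the theorem to the next statement. It rests on the Hardy--Littlewood majorant property of even exponents.

\begin{proposition}
Let $p^*$ and $q$ be even integers, and let $w$ be a weight on a discrete group $H$. If $T_w$ is a $(p,q)$-contraction, then $w$ is $(p,q)$-stable.
\end{proposition}

\begin{proof}
Let $s$ be an even integer, and let $z$ be graded with $\|z_h\|_s\le c_h$ for a finitely supported family $(c_h)$. In the expansion of $\tau((z^*z)^{s/2})$, only tuples with $h_1^{-1}h_2\cdots h_{s-1}^{-1}h_s=e$ contribute. H\"older's inequality bounds each such term by $c_{h_1}\cdots c_{h_s}$. Hence $\|z\|_s\le\|\sum_hc_h\lambda(h)\|_s$. By Lemma~\ref{norming}, every graded $x$ then satisfies
\begin{equation}\label{HL}
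\sum_hc_h\|x_h\|_{s^*}\le\|x\|_{s^*}\Big\|\sum_hc_h\lambda(h)\Big\|_s
\end{equation}
for all finitely supported $c\ge0$.

Take $x,y$ as in \eqref{stable}, and put $f=\sum_hw(h)\|x_h\|_p\lambda(h)\in\C[H]$. By \eqref{HL} with $s=q$, the left side of \eqref{stable} is at most $\|f\|_q\|y\|_{q^*}$. It remains to show that $\|f\|_q\le\|x\|_p$.

The element $k=f(f^*f)^{q/2-1}\in\C[H]$ has nonnegative coefficients, and $\|k\|_{q^*}=\|f\|_q^{q-1}$. Since $w$ is real, duality shows that $T_w$ is also a $(q^*,p^*)$-contraction. Applying \eqref{HL} with $s=p^*$, we get
\[
\|f\|_q^q=\tau(k^*f)=\sum_hw(h)\hat k(h)\|x_h\|_p\le\|x\|_p\|T_wk\|_{p^*}\le\|x\|_p\|f\|_q^{q-1}.\qedhere
\]
\end{proof}

\appendix

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Theorem~\ref{main}, applied to $G$ and to $\Z_3$, gives $r_{p,q}(G)=\sigma_{p,q}(1/3)=r_{p,q}(\Z_3)$. The formula for $r_{p,q}(\Z_3)$ and the uniqueness of $(a,b)$ are \cite[Theorem 1.2]{CFHQW}.
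\end{proof}

\begin{proof}[Proof of Corollary~\ref{corexp}]
Oleszkiewicz \cite{Ole} (see also \cite{Wol}) proved that $\sigma_{2,q}(1/d)^2=\sinh(\kappa/q)/\sinh(\kappa/q^*)$. Theorem~\ref{main} and duality give the first assertion. It can be rewritten as
\[
\|x\|_q^2\le\sum_g\Big(\frac{\sinh(\kappa/q^*)}{\sinh(\kappa/q)}\Big)^{|g|}|\hat x(g)|^2\qquad(x\in\C[G],\ q\ge2),
\]
with equality at $q=2$. Let $\|x\|_2=1$ and compare right derivatives at $q=2$. The left side has derivative $\frac12\tau(|x|^2\log|x|^2)$. The ratio of hyperbolic sines has derivative
\[
\frac\kappa2\coth\frac\kappa2=\frac{d\log(d-1)}{2(d-2)} .
\]
This proves \eqref{lsi}. If $|G_v|=d$, direct computation shows that equality holds for the normalization of $1+(d-2)e_v$.
\end{proof}

\section{Infinite cyclic vertex groups}\label{appZ}

Allow some vertex groups to be $\Z$, and let a syllable $k\in\Z$ contribute $|k|$ to the length. Suppose that the other vertex groups are finite, with largest order $d\ge3$. Then $r_{p,q}(G)=\sigma_{p,q}(1/d)$ for $p,q$ as in Theorem~\ref{main}. The upper bound is proved as before. The lower bound follows from Propositions~\ref{induction} and~\ref{finite} together with the next lemma.

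\begin{lemma}
If the weight equal to $r$ on $\Z_3\setminus\{0\}$ is $(p,q)$-stable, then so is the weight $r^{|k|}$ on $\Z$.
\end{lemma}

\begin{proof}
Let $\pi:G\to\Z$ be surjective, and choose $g_0$ with $\pi(g_0)=1$. We argue by induction on the largest value $K$ of $|\pi|$ on the supports of $x$ and $y$. The case $K=0$ is trivial.

For $j\in\{-1,0,1\}$ put $x^{(j)}=\sum_kx_{3k+j}$, and define $y^{(j)}$ likewise. The elements $x^{(j)}\lambda(g_0)^{-j}$ and $y^{(j)}\lambda(g_0)^{-j}$ are supported in $\pi^{-1}(3\Z)$. This subgroup maps onto $\Z$ by $\pi/3$, and $|\pi/3|\le(K+1)/3<K$ on their supports. Since $|3k+j|\ge|k|+|j|$, the induction hypothesis gives
\[
\sum_{j,k}r^{|3k+j|}\|x_{3k+j}\|_p\|y_{3k+j}\|_{q^*}\le\sum_jr^{|j|}\|x^{(j)}\|_p\|y^{(j)}\|_{q^*}.
\]
By stability on $\Z_3$, the right side is at most $\|x\|_p\|y\|_{q^*}$.
\end{proof}

\end{document}
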